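\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\nnu}{\boldsymbol{\nu}}
\newcommand{\ttau}{\boldsymbol{\tau}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Gsh}{\Gamma_{\rm shock}}
\newcommand{\Gso}{\Gamma_{\rm sonic}}

\begin{document}
\title[Shock diffraction as an obstacle problem]{Shock Diffraction for the Nonlinear Wave System as an Obstacle Problem: Existence, Minimality, and Optimal Regularity}
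\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shock diffraction, nonlinear wave system, transonic shock, obstacle problem, uniqueness, optimal regularity}
\subjclass[2020]{35M10, 35L65, 35L67, 35R35, 76H05}

\begin{abstract}
We study the diffraction of a planar shock by a convex cornered wedge for the two-dimensional nonlinear wave system. Integrating the pressure twice in time turns this transonic free boundary problem into an obstacle problem for a convex fully nonlinear operator. We construct a global self-similar solution for every smooth pressure law with $p'>0$ and $p''>0$, every shock strength, and every convex wedge, including the half-line. Chen, Deng, and Xiang had treated power laws. We then compare this solution with all weak solutions of bounded density and pressure, whatever their structure. It minimizes the logarithmic time average of the pressure at the corner, and it is the only self-similar minimizer. It is also the only self-similar weak solution whose disturbed region is subsonic. Finally, the momentum is unbounded at the corner, with an exact rate, and the curvature of the diffracted shock is positive up to the wall and tends to zero at the sonic point.
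\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the flow produced when a planar shock passes a convex corner, a problem that goes back to Lighthill \cite{Li}. We study it for the nonlinear wave system
\begin{equation}\label{nws}
\rho_t+\operatorname{div}\mm=0,\qquad \mm_t+\nabla p(\rho)=0,
\end{equation}
where $\rho$ is the density and $\mm$ is the momentum. Of the pressure we require only
\begin{equation}\label{press}
p\in C^\infty((0,\infty)),\qquad c^2(\rho):=p'(\rho)>0,\qquad p''(\rho)>0.
\end{equation}
In polar coordinates about the corner $O$, the gas fills the sector
\[
\Lambda=\{\theta_w<\theta<\pi\},\qquad -\pi\le\theta_w<0.
\]
For $\theta_w=-\pi$ the wedge is a half-line, whose two sides are regarded as distinct. Given $\rho_1>\rho_0>0$, put
\[
s_1=\rho_1-\rho_0,\quad q_1=p(\rho_1)-p(\rho_0),\quad \sigma_1=\sqrt{q_1/s_1},\quad m_1=\sigma_1s_1,\quad c_i=c(\rho_i).
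\]
The incident shock has speed $\sigma_1\in(c_0,c_1)$. It separates state (1), $(\rho,\mm)=(\rho_1,m_1,0)$, from state (0), $(\rho,\mm)=(\rho_0,0,0)$.

\medskip
\noindent{\bf Problem 1 (Initial-Boundary Value Problem).} {\it Find a solution of \eqref{nws} in $(0,\infty)\times\Lambda$ whose normal momentum vanishes on $\partial\Lambda$, and which at $t=0$ equals state {\rm(1)} in $\{x_1<0<x_2\}$ and state {\rm(0)} in the rest of $\Lambda$.}

\medskip
\noindent{\bf Problem 2 (Self-Similar Problem).} {\it Find a solution of Problem {\rm1} that depends only on $\bxi=(\xi,\eta)=\bx/t$.}

\medskip
We write $r=|\bxi|$. The \emph{undisturbed flow} is state (1) in $\{\theta>0,\ \xi<\sigma_1\}$ and state (0) elsewhere. The incident shock meets the sonic circle $r=c_1$ at the point $P_1$ with polar angle $\theta_1=\arccos(\sigma_1/c_1)$. One expects a diffracted shock $\Gsh$ from $P_1$ to a point $P_2$ of the wall $\theta=\theta_w$. Together with the arc $\Gso=\{r=c_1,\ \theta_1\le\theta\le\pi\}$ and the walls, it should bound a region $\Omega$ in which the flow is subsonic, that is, $c(\rho)>r$.

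For $p=\rho^\gamma/\gamma$ with $\gamma>1$, Kim \cite{Kim} studied the right-angled wedge, assuming that the shock avoids the sonic circle of state (0). Chen--Deng--Xiang \cite{CDX} removed this assumption and proved existence for $-\pi<\theta_w<0$, together with the convexity of the shock and the optimal Lipschitz regularity across $\Gso$. To our knowledge, theirs is still the most general result on this problem. It does not address uniqueness, and it leaves the behavior of the momentum at the corner undetermined.

We improve that theorem in three directions. First, existence and optimal regularity hold for all pressure laws \eqref{press} and for $-\pi\le\theta_w<0$. Second, the solution is characterized by a minimum property among all weak solutions, and it is unique among the self-similar ones with a subsonic disturbed region. No regularity, shock structure, or entropy condition is imposed on the competitors. Third, we find the behavior of the solution at $O$, $P_1$, and $P_2$. Our proofs do not use the results of \cite{CDX}.

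The approach rests on a potential $W$ with $W_{tt}=p(\rho)-p(\rho_0)$ and $\Delta W=\rho-\rho_0$. The gas reached by the shock is the set $\{W>0\}$, and the Rankine--Hugoniot conditions are contained in the regularity of $W$. For $W=t^2w(\bxi)$ one obtains an equation for $w$ that is convex, is elliptic at subsonic states, and has a zeroth-order term of the favorable sign. Two difficulties remain. The equation is hyperbolic ahead of the shock, so we replace it by an elliptic envelope and must then prove that the flow behind the shock is subsonic. Also, an arbitrary weak solution may be supersonic anywhere. Convexity makes it a supersolution of every linearized equation, and we use this fact in both the elliptic and the hyperbolic regions.

Integrating the unknown to obtain an obstacle problem is the idea of Baiocchi \cite{Ba}. Variational inequalities of other kinds were used for steady flow by Brezis--Stampacchia \cite{BS} and Choi--Kim \cite{ChK}. Several further ideas come from the related problem of shock reflection. The ellipticity cutoff and the parabolic scaling at the sonic circle follow Chen--Feldman \cite{CF} and Bae--Chen--Feldman \cite{BCF}. Our proof of subsonicity is a form of the ellipticity principle of Elling--Liu \cite{EL}. The topological argument for convexity is close to those of \v{C}ani\'c--Keyfitz--Kim \cite{CKK}, Chen--Deng--Xiang \cite{CDX}, and Chen--Feldman--Xiang \cite{CFX1}. For potential flow, see \cite{CFX2} for the uniqueness of regular reflections with convex shocks, and \cite{CFHX} for the loss of regularity at a convex corner.

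Section 2 introduces the potential and states the main theorems. Section 3 solves a regularized obstacle problem. In Section 4 we remove the regularization and study the corner and the shock, and in Section 5 we study the sonic boundary. Minimality and uniqueness are proved in Section 6.

\section{Mathematical Formulation and Main Theorems}

\subsection{Reflection across the Wedge}
We reflect all scalar functions evenly in the two walls. They then live on the flat cone $\Sigma$ of total angle $2(\pi-\theta_w)$. Put
\[
\lambda=\frac{\pi}{\pi-\theta_w}\in[\tfrac12,1),\qquad z=z_1+iz_2=r^\lambda e^{i\lambda(\theta-\theta_w)}.
\]
The chart $z$ identifies $\Sigma$ with the plane and $\Lambda$ with the upper half-plane. Regularity at $O$ always refers to this chart. We have $\Delta=\lambda^2r^{2\lambda-2}\Delta_z$ and $r\partial_r=\lambda z\cdot\nabla_z$. Let
\[
T=(r\partial_r-1)(r\partial_r-2)=r^2\partial_r^2-2r\partial_r+2.
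\]

Suppose that $\tilde a\ge0$ is bounded and that $r^2\tilde a<1$ locally uniformly. After multiplication by $\lambda^{-2}r^{2-2\lambda}$, the operator $\Delta-\tilde aT$ is locally uniformly elliptic in $z$, with bounded coefficients and a nonpositive zeroth-order coefficient. Likewise,
\[
\Delta q-(r^2\tilde aq_r)_r=\operatorname{div}\big(\nabla q-\tilde a\,(\bxi\cdot\nabla q)\bxi\big)+\tilde a\,\bxi\cdot\nabla q
\]
becomes an elliptic operator in divergence form with bounded coefficients. Its bounded solutions in a punctured neighborhood of $O$ are weak solutions across $O$, since a point has zero capacity. Thus the maximum principles of \cite[Chapters 8 and 9]{GT} apply to both operators, also at $O$. Below, $\pp\in(2,\infty)$ is arbitrary.

\subsection{Weak Solutions and Their Potentials}
A \emph{weak solution} of Problem 1 is a pair $(\rho,\mm)$ with the following properties. The density is positive, $\rho$ and $p(\rho)$ are bounded, and $\mm$ is locally integrable in $[0,\infty)\times(\overline\Lambda\setminus\{O\})$. The equations and the initial condition hold in the usual integral form. The test functions have compact support in $[0,\infty)\times(\overline\Lambda\setminus\{O\})$ for the first equation, which expresses the slip condition, and in $[0,\infty)\times\Lambda$ for the second. Nothing is required of $\mm$ at the corner.

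With $\theta^+=\max\{\theta,0\}$, let
\[
W^+(t,\bx)=\frac{s_1}{2}\big(\sigma_1t-|\bx|\cos\theta^+\big)_+^2,\qquad w^+=W^+(1,\cdot),\qquad w^0=W^+(0,\cdot).
\]
The \emph{potential} of a weak solution is
\begin{equation}\label{pot}
W(t,\bx)=W^+(0,\bx)+tW^+_t(0,\bx)+\int_0^t(t-t')\big(p(\rho(t',\bx))-p(\rho_0)\big)\,dt'.
\end{equation}
Integrating first the momentum equation and then the mass equation in time, we obtain
\begin{equation}\label{rec}
W_{tt}=p(\rho)-p(\rho_0),\qquad \nabla W_t=-\mm,\qquad \Delta W=\rho-\rho_0.
\end{equation}
The last equation holds weakly with the Neumann condition on the walls, hence on $\Sigma\setminus\{O\}$. Since $W$ is locally bounded, it also holds across $O$. Therefore $W(t,\cdot)\in W^{2,\pp}_{\rm loc}(\Sigma)$, and $W$ has a local modulus of continuity controlled by the bounds for $\rho$ and $p(\rho)$. In particular, every weak solution has a \emph{corner pressure}
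\[
p_O(t):=p(\rho_0)+W_{tt}(t,O),
\]
which is the weak-$*$ limit in $L^\infty(0,\infty)$ of $p(\rho(\cdot,\bx))$ as $\bx\to O$ outside a null set.

For a self-similar solution, $W=t^2w(\bx/t)$ and $p_O=p(\rho_0)+2w(O)$. Define $R$ by $p(\rho_0+R(q))=p(\rho_0)+q$, so that $R'=c^{-2}$ and $R''<0$. Then \eqref{rec} gives
\begin{equation}\label{main}
\Delta w=R(Tw).
\end{equation}
Throughout, we write
\[
q=Tw,\qquad s=\Delta w,\qquad U=2w-rw_r,\qquad x=c_1-r.
\]
Thus $U=W_t(1,\cdot)$. For every $w$, commuting $\Delta$ and $T$ yields
\begin{equation}\label{comm}
\Delta q=(r^2s_r)_r.
\end{equation}

\subsection{Main Theorems}
The curvature $\kappa$ of the shock is counted as positive when the shock bends toward $\Omega$.

\begin{theorem}[Existence and Optimal Regularity]\label{thm1}
Assume \eqref{press}, $\rho_1>\rho_0>0$, and $-\pi\le\theta_w<0$. There are a weak solution $(\rho,\mm)$ of Problem {\rm2} and a continuous function $r_s$ on $[\theta_w,\pi]$, strictly increasing on $[\theta_w,\theta_1]$ and equal to $c_1$ on $[\theta_1,\pi]$, such that the flow is undisturbed outside $\Omega=\Lambda\cap\{r<r_s(\theta)\}$. With $\Gsh=\{r=r_s(\theta),\ \theta_w\le\theta\le\theta_1\}$, the following hold.
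\begin{enumerate}
\item[\rm(i)] The density is continuous in $\overline\Omega$, and $(\rho,\mm)$ is smooth in $\overline\Omega\setminus(\Gso\cup\{O\})$. Moreover, $r_s>c_0$, and for some $\mu>0$,
\[
\rho_0<\rho(P_2)\le\rho\le\rho_1,\qquad 1-\frac{r^2}{c^2(\rho)}\ge\mu\Big(1-\frac{r^2}{c_1^2}\Big)\qquad\text{in }\overline\Omega.
\]
\item[\rm(ii)] We have $r_s\in C^\infty([\theta_w,\theta_1))\cap C^2([\theta_w,\theta_1])$, and $r_s$ is analytic on $[\theta_w,\theta_1)$ if $p$ is analytic. The density increases strictly along $\Gsh$ from $P_2$ to $P_1$. The shock is tangent to the incident shock at $P_1$, and
\[
0<\kappa\le C(c_1-r)^{1/2}\qquad\text{on }\Gsh\setminus\{P_1\}.
\]
\item[\rm(iii)] The density is Lipschitz in $\overline\Omega$ away from $O$. It is $C^{1,\alpha}$ up to $\Gso\setminus\{P_1\}$ for every $\alpha<1$, with $\partial_rc^2(\rho)=c_1$ there. It is not $C^1$ across $\Gso$, and $\nabla\rho$ has no limit at $P_1$ from within $\Omega$.
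\item[\rm(iv)] There is $K>0$ such that, with $z_1=r^\lambda\cos\lambda(\theta-\theta_w)$,
\[
p(\rho)=p_O-K(1-\lambda)z_1+O(r^{2\lambda}),\qquad \mm=K\nabla z_1+O(r^{2\lambda-1})\qquad\text{as }r\to0.
\]
In particular, $|\mm|\sim K\lambda r^{\lambda-1}$ is unbounded.
\end{enumerate}
\end{theorem}

In the next theorem and in Section 6, a bar refers to the solution of Theorem \ref{thm1}.

\begin{theorem}[Minimality and Uniqueness]\label{thm2}
Under the same assumptions, let $(\rho,\mm)$ be any weak solution of Problem {\rm1}.
\begin{enumerate}
\item[\rm(i)] Its corner pressure satisfies
\[
\liminf_{L\to\infty}\frac1{\log L}\int_1^Lp_O(t)\,\frac{dt}{t}\ge\bar p_O.
\]
If these means tend to $\bar p_O$ along a sequence $L\to\infty$, then along that sequence
\[
\frac1{\log L}\int_1^L\!\int_{\Lambda\cap\{r<N\}}|\rho(t,t\bxi)-\bar\rho(\bxi)|^2\,d\bxi\,\frac{dt}{t}\to0\qquad\text{for every }N.
\]
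\item[\rm(ii)] If $(\rho,\mm)$ is self-similar, then $w\ge\bar w$ everywhere, and so $p_O\ge\bar p_O$. Each of the following conditions is then equivalent to $(\rho,\mm)=(\bar\rho,\bar\mm)$:
\begin{enumerate}
\item[\rm(a)] $p_O=\bar p_O$;
\item[\rm(b)] $\rho=\rho_0$ a.e.\ in $\{r>r_s(\theta),\ \theta\in I\}$ for some nonempty open interval $I\subset(\theta_w,\theta_1)$;
\item[\rm(c)] for some measurable function $\tilde r(\theta)$, the density is undisturbed a.e.\ in $\{r>\tilde r(\theta)\}$, and $c(\rho)\ge r$ a.e.\ in $\{r<\tilde r(\theta)\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions described in \cite[Theorems 2.1 and 7.1]{CDX} satisfy (c), so for power laws they coincide with ours. Comment (b) after Theorem 2.1 of \cite{CDX} states that the curvature has a positive limit at $P_1$ and that strict convexity fails at $P_2$. Theorem \ref{thm1}(ii) corrects this at both ends: $\kappa(P_2)>0$, and the incident and diffracted shocks together form a $C^2$ curve.
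\end{remark}

\begin{remark}
We do not prove that an entropy inequality alone implies uniqueness. Theorem \ref{thm2} shows that a second self-similar solution, entropic or not, would have a strictly larger corner pressure, would disturb the gas ahead of every arc of $\Gsh$, and would be supersonic in part of its disturbed region.
\end{remark}

\subsection{Results from Elliptic Theory}
Besides classical linear theory, we use three results.

\smallskip
{\bf(T1)} \cite{DKL,Sa}. Let $G$ be a supremum of operators $a^{ij}D_{ij}v+b^iD_iv-c_*v+g_*$ in a disc, with $c_*\ge0$ and with common ellipticity constants and H\"older bounds for the coefficients. For $g\in L^\infty$ and $C^{1,1}$ boundary values, the equation $G(v)=g$ has a unique solution in $W^{2,\pp}$, with global and interior $W^{2,\pp}$ estimates. Where $g=0$, interior $C^{2,\alpha}$ estimates hold for some $\alpha>0$.

\smallskip
{\bf(T2)} (Indrei--Minne \cite{IM}). Let $G(M,\bxi)$ be uniformly elliptic and convex in $M$, with $G(0,\bxi)=0$ and $|G(M,\bxi)-G(M,\bxi')|\le C|M||\bxi-\bxi'|^\alpha$. Let $g\in C^{0,\alpha}$, and let $0\le v\in W^{2,\pp}$ solve $G(D^2v,\bxi)=g$ in $\{v>0\}$. Then $v\in C^{1,1}_{\rm loc}$, with an estimate in terms of these data and $\|v\|_{W^{2,\pp}}$. Suppose also that $\alpha=1$, that $\inf g>0$, and that $\{v=0\}$ is uniformly thick, as it is when it is one side of a Lipschitz graph. Then $\partial\{v>0\}$ is locally $C^1$.

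\smallskip
{\bf(T3)} (Kinderlehrer--Nirenberg \cite{KN}). Let $v$ be $C^2$ up to one side of a $C^1$ curve $\Gamma$, with $v=|\nabla v|=0$ on $\Gamma$ and $D^2v(P)\ne0$ at $P\in\Gamma$. Suppose that $v$ solves a second-order equation which is elliptic and of class $C^{n,\alpha}$, $n\ge1$, near the $2$-jet of $v$ at $P$. Then $\Gamma$ is $C^{n+1,\alpha}$ near $P$, and it is analytic if the equation is. (The hypothesis in \cite{KN} that the zero jet does not solve the equation is met by changing the equation away from the jet of $v$.) Schauder estimates for $v$ and its first derivatives then give $v\in C^{n+2,\alpha}$ up to $\Gamma$.

\section{Regularized Approximate Problem}

\subsection{Approximate Problem and Its Existence Theorem}
Let $0\le\e\le\mu$, where $\mu>0$ is small. The cutoff below makes the equation elliptic in $B=\Sigma\cap\{r<c_1\}$ and linear in the layer $x<\e$. Put $\chi=\min\{1,(x/\e-1)_+\}$ if $\e>0$, and $\chi=1$ if $\e=0$. Regarding $\chi$ as a function of $r$, define
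\[
a(r)=\min\Big\{\frac1{c_0^2},\ \frac1{c_1^2}+2(1-\mu)\int_r^{c_1}\frac{\chi(l)}{l^3}\,dl\Big\},\qquad A=1-r^2a,\qquad k=-r^2a'.
\]
Then $a=c_0^{-2}$ exactly on an interval $[0,r_*]$, where $r_*<c_0$ and $r_*\to c_0$ as $\mu\to0$. Moreover,
\begin{equation}\label{A}
A\ge\mu(1-r^2/c_1^2)\ \text{ on }[0,c_1];\qquad A\le C\mu,\quad k=2(1-\mu)\chi/r\ \text{ on }(r_*,c_1).
\end{equation}
Define $b(r)\in[0,q_1]$ by $R'(b)=a$.

For $c\in[c_0,c_1]$, write the tangent line of $R$ with slope $c^{-2}$ as $q\mapsto q/c^2+f(c)$. The function $f$ is strictly increasing, with $f(c_0)=0$, $f(c)\le C(c-c_0)^2$, and $f(c_1)=s_1-q_1/c_1^2$. Set
\[
\cR(q,r)=\min_{a(r)^{-1/2}\le c\le c_1}\Big(\frac q{c^2}+f(c)\Big)=
\begin{cases}
R(b)+a(q-b),&q\le b,\\
R(q),&b\le q\le q_1,\\
s_1+(q-q_1)/c_1^2,&q\ge q_1.
\end{cases}
\]
The derivative $\cR_q$ is Lipschitz, and
\begin{equation}\label{Rr}
c_1^{-2}\le\cR_q\le a,\qquad \cR_r=-a'\,(b-q)_+\ge0,\qquad 0\le\cR(0,r)=f(a^{-1/2})\le s_1.
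\end{equation}
Our operator is
\begin{equation}\label{F}
F(v)=\Delta v-\cR(Tv,r)=\max_{a^{-1/2}\le c\le c_1}\big(L_cv-f(c)\big),
\end{equation}
where
\[
L_c=\Delta-\frac{T}{c^2}=\Big(1-\frac{r^2}{c^2}\Big)\partial_r^2+\Big(\frac1r+\frac{2r}{c^2}\Big)\partial_r+\frac1{r^2}\partial_\theta^2-\frac2{c^2}.
\]
In the chart $z$, after multiplication by $\lambda^{-2}r^{2-2\lambda}$, it is of the type in (T1) on every smaller disc. We seek an even function $w\in W^{2,\pp}_{\rm loc}(B)\cap C(\overline B)$ such that
\begin{equation}\label{obs}
w\ge0\ \text{ in }B,\qquad F(w)=0\ \text{ in }\cD:=B\cap\{w>0\},\qquad w=w^+\ \text{ on }\partial B.
\end{equation}
By \eqref{Rr}, such a function satisfies $F(w)\le0$ a.e.\ in $B$. Its free boundary is $\Gamma=B\cap\partial\cD$.

\begin{theorem}\label{thm3}
There are $\mu,K_0,C_0>0$ such that, for every $\e\in(0,\mu]$, problem \eqref{obs} has a solution with
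\begin{equation}\label{bar}
\max\{w^0,\ w^+-K_0x^{9/4}\}\le w\le w^+\qquad\text{in }B
\end{equation}
and $b-C_0\e\le q\le q_1$ in $\cD$.
\end{theorem}

We first solve \eqref{obs} and separate $\Gamma$ from the circle $r=c_0$. We then prove that $\Gamma$ is regular and that $q\to q_1$ at $\partial B$. Finally, we bound $q$ by the maximum principle.

\subsection{Proof of Theorem \ref{thm3}: The Obstacle Problem}
We have $F(v)-F(w)=(\Delta-\tilde aT)(v-w)$ with $c_1^{-2}\le\tilde a\le a$. The Alexandrov maximum principle therefore gives two comparison rules for a solution $w$ and a function $v\in W^{2,2}$ on a subdomain compactly contained in $B$.
\begin{itemize}
\item If $F(v)\ge0$ on $\{v>0\}$ and $v\le w$ on the boundary, then $v\le w$.
\item If $v\ge0$, $F(v)\le0$, and $v\ge w$ on the boundary, then $v\ge w$.
\end{itemize}

\begin{lemma}\label{exist}
Problem \eqref{obs} has a solution satisfying \eqref{bar}, with $K_0$ independent of $\mu$ and $\e$.
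\end{lemma}

\begin{proof}
Fix $r_1\in(\sigma_1,c_1)$. By (T1), solve $F(v)+n\max\{-v,0\}=0$ in $\{r<r_1\}$ with boundary values $w^+$. The solution is even by uniqueness. The constant $-s_1/n$ is a subsolution, so the penalty term lies in $[0,s_1]$. Letting $n\to\infty$, we obtain from (T1) a solution $w$ of the obstacle problem in $\{r<r_1\}$.

On $\{w^+>0\}$ we have $Tw^+=q_1$ and $\Delta w^+\le s_1$, with equality in $\{0<\theta<\pi\}$. Hence $F(w^+)\le0$. Also $D_z^2w^+=O(|z|^{1/\lambda-2})$ is square integrable near $O$. On $\{w^0>0\}$ we have $Tw^0=0$ and $\Delta w^0=s_1$, so $F(w^0)\ge0$. Thus $w^0\le w\le w^+$.

Since $1-r^2/c_1^2\le2x/c_1$ and $1/r+2r/c_1^2\ge2\sqrt2/c_1>5/(2c_1)$, we have $L_{c_1}x^{9/4}\le0$. Choose $K_0$ so that $v=w^+-K_0x^{9/4}\le0$ for $r\le\sigma_1$. On $\{v>0\}$,
\[
F(v)\ge L_{c_1}v-f(c_1)=-K_0L_{c_1}x^{9/4}\ge0.
\]
Hence $v\le w$. Now let $r_1\to c_1$ and use the interior estimates in (T1).
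\end{proof}

In Lemmas \ref{sep}--\ref{rel}, $w$ is any even solution of \eqref{obs} that satisfies \eqref{bar}, and $\e=0$ is allowed.

\begin{lemma}\label{sep}
There are $\delta,\mu_0>0$ such that $w>0$ in $\{r<c_0+\delta\}$ whenever $\e\le\mu\le\mu_0$. Consequently, $\cR(0,r)\ge f_0:=f(c_0+\delta)>0$ on $\Gamma$.
\end{lemma}

\begin{proof}
For $r<r_*$ we have $F\ge L_{c_0}$. With $y=r_*-r\le c_0-r$,
\[
L_{c_0}y^{11/4}\ge\frac{11}4y^{7/4}\Big(\frac{7(c_0+r)}{4c_0^2}-\frac1r-\frac{2r}{c_0^2}-\frac{8(c_0-r)}{11c_0^2}\Big).
\]
The bracket equals $1/(2c_0)$ at $r=c_0$. Fix $r_0<c_0$ such that it is positive on $[r_0,c_0]$, and take $\mu$ so small that $r_*>(r_0+c_0)/2$. The weak Harnack inequality for $L_{c_0}w\le0$, together with $w\ge w^0$, bounds $w$ from below on $\{r\le r_0\}$ by a positive constant independent of $\mu$ and $\e$. By comparison,
\begin{equation}\label{114}
w\ge e_1(r_*-r)^{11/4}\qquad\text{for }r_0\le r\le r_*,
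\end{equation}
with $e_1>0$ independent of $\mu$ and $\e$.

Given a small $\delta>0$, put $c=c_0+2\delta<c_1$. For small $\mu$ we have $r_*\ge c_0-\delta/2$, and $c$ is admissible in \eqref{F} for $r\le c_0+\delta$. On the annulus $|r-c_0|<\delta$ we have $1-r^2/c^2\ge\delta/c_1$. There the function $v=\delta^3(e^{N(c_0+\delta-r)/\delta}-1)$ satisfies
\[
F(v)\ge\delta^2e^{N(c_0+\delta-r)/\delta}\big(N^2/c_1-CN-C\big)-C\delta^2\ge0
\]
for a large $N$ independent of $\delta$. Fix $\delta$ so small that $e^{2N}\delta^3\le e_1(\delta/2)^{11/4}$, and then fix $\mu_0$. By \eqref{114} and comparison, $w\ge v>0$ in the annulus. The last assertion follows from $a^{-1/2}\ge r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}: The Free Boundary}
From now on $\mu\le\mu_0$. By (T1) and difference quotients, $w$ belongs to $C^{2,\alpha}_{\rm loc}(\cD)\cap W^{3,\pp}_{\rm loc}(\cD\setminus\{O\})$. Let $\cM=\Delta-\cR_q(q,r)\,r^2\partial_r^2$. Differentiation of the equation gives, for a constant vector $\ee$ in local Cartesian coordinates,
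\begin{equation}\label{diff}
\cM U=-r\cR_r,\qquad \cM(\ee\cdot\nabla w)=\cR_r\,\frac{\ee\cdot\bxi}{r},\qquad (\Delta-\cR_qT)w_\theta=0.
\end{equation}
In this subsection we assume that
\begin{equation}\label{C1}
\nabla(w-w^+)\to0\qquad\text{uniformly as }r\to c_1.
\end{equation}
This is verified in Lemma \ref{layer} for $\e>0$ and in Lemma \ref{limit} for $\e=0$.

\begin{lemma}\label{fb}
We have $\cD=\{r<r_s(\theta)\}$, where $r_s$ is Lipschitz and nondecreasing on $[\theta_w,\pi]$, $r_s=c_1$ on $[\theta_1,\pi]$, and $r_s\le\sigma_1/\cos\theta^+$ on $[\theta_w,\theta_1]$. Moreover, $U\ge0$, and $w_\theta>0$ in $\cD\cap\Lambda$. The curve $\Gamma$ is $C^1$, and $w\in C^2(\cD\cup\Gamma)$. If $\nnu$ is the outer unit normal and $\sigma=\bxi\cdot\nnu$, then
\begin{equation}\label{RH}
D^2w=s\,\nnu\otimes\nnu,\qquad q=\sigma^2s,\qquad s>0,\quad\sigma>0\qquad\text{on }\Gamma.
\end{equation}
\end{lemma}

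\begin{proof}
1. We have $\cM U\le0$ and $\cM\log(c_1/r)=-\cR_q<0$. On $\partial\cD$ we have $U\ge0$, by \eqref{C1} and because $w=|\nabla w|=0$ on $\Gamma$. Applying the minimum principle to $U+e\log(c_1/r)$ and letting $e\downarrow0$ gives $U\ge0$. Since $U(O)=2w(O)>0$, the strong maximum principle gives $U>0$ for $r<c_0$.

Choose $0<e_0\le c_0/2$ with $U\ge e_0|\nabla w|$ on $r=c_0/2$. The same inequality holds on $\Gamma$, and also on $\partial B$, where $U=\sigma_1|\nabla w|$. Suppose that $U-e_0|\nabla w|$ has a negative minimum over $\overline\cD\cap\{r\ge c_0/2\}$. At a minimum point choose $\ee$ with $|\ee|=e_0$ and $\ee\cdot\nabla w=e_0|\nabla w|$. By \eqref{diff}, $U-\ee\cdot\nabla w$ is a supersolution of $\cM$ with a local minimum, so it is locally constant. The set of minimum points is thus open, which contradicts the boundary values. Hence $U\ge e_0|\nabla w|$ for $r\ge c_0/2$.

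For $v=w/r^2$ this implies $|v_\theta|\le-(c_1^2/e_0)v_r$. Therefore $\cD=\{r<r_s(\theta)\}$ with $r_s$ Lipschitz, and \eqref{bar} gives the stated values and bounds of $r_s$. The function $w_\theta$ vanishes on $\Gamma$, on the walls, and at $O$. It equals $w^+_\theta\ge0$ on $\partial B\cap\Lambda$, and it is not identically zero. By \eqref{diff}, $w_\theta>0$ in $\cD\cap\Lambda$, so $r_s$ is nondecreasing.

2. Put $l=2w-2\bxi\cdot\nabla w$. Near $\Gamma$ the equation reads $G(D^2w,\bxi)=\cR(l,r)$, where
\[
G(M,\bxi)=\operatorname{tr}M-\int_0^{\bxi\cdot M\bxi}\cR_q(l(\bxi)+t,r)\,dt.
\]
Since $l$ is H\"older continuous and $\cR_q$ is bounded and Lipschitz, (T2) gives $w\in C^{1,1}$ near $\Gamma$. Then $l$ is Lipschitz. The right-hand side is positive near $\Gamma$ by Lemma \ref{sep}. A second application of (T2) shows that $\Gamma$ is $C^1$. Since $r_s$ is Lipschitz, $\sigma>0$.

3. Let $\cD\ni\bxi_n\to\bxi_0\in\Gamma$, and let $\bxi_n'\in\Gamma$ be nearest to $\bxi_n$, at distance $d_n$. A subsequence of $d_n^{-2}w(\bxi'_n+d_n\mathbf y)$ converges to a function $v$ with bounded Hessian. The limit vanishes for $\mathbf y\cdot\nnu\ge0$, where $\nnu=\nnu(\bxi_0)$. In the other half-plane the convergence is locally in $C^2$, and
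\[
\Delta v=\cR(\bxi_0\cdot D^2v\,\bxi_0,|\bxi_0|).
\]
The tangential derivative of $v$ is Lipschitz, vanishes on the boundary line, and solves a uniformly elliptic linear equation without lower-order terms. Krylov's boundary estimate \cite[Theorem 9.31]{GT} on large half-discs shows that it is a constant multiple of $\mathbf y\cdot\nnu$. The constant is zero, because $\nabla v=0$ on the line. Hence $v=\frac s2(\mathbf y\cdot\nnu)^2$ in the half-plane, where $s=\cR(\sigma^2s,|\bxi_0|)$. This equation has exactly one root, and the root is positive, since $\sigma^2\cR_q<1$ and $\cR(0,|\bxi_0|)>0$. Thus $D^2w(\bxi_n)\to s\,\nnu\otimes\nnu$, which proves the remaining assertions.
\end{proof}

Let $\ttau$ be the unit tangent of $\Gamma$ in the direction of increasing $\theta$, and let a dot denote the derivative in arclength. Put $\ell=\bxi\cdot\ttau$. Then $\bxi=\sigma\nnu+\ell\ttau$, $\dot r=\ell/r$, and $\dot{\nnu}=\kappa\ttau$. By symmetry, $\ell=0$ at the point $P_2$ of $\Gamma$ with $\theta=\theta_w$.

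\begin{lemma}\label{rel}
On any arc where $\Gamma\in C^{2,\alpha}$ and $w\in C^3$ up to $\Gamma$,
\begin{equation}\label{R12}
\dot q-\sigma^2\dot s=2\sigma\ell s\kappa,\qquad r(q_r-\sigma^2s_r)=2\ell\dot q-\sigma r^2s\kappa.
\end{equation}
Moreover, $\ell>0$ on the part of the arc in $\Lambda$.
\end{lemma}

\begin{proof}
Differentiating $D^2w=s\,\nnu\otimes\nnu$ along $\Gamma$ gives
\[
w_{\tau\tau\tau}=0,\qquad w_{\tau\tau\nu}=s\kappa,\qquad w_{\tau\nu\nu}=\dot s,
\]
and hence $w_{\nu\nu\nu}=s_\nu-s\kappa$. Since $\ee\cdot\nabla q=D^3w(\bxi,\bxi,\ee)$,
\[
\dot q=\sigma^2\dot s+2\sigma\ell s\kappa,\qquad q_\nu=\sigma^2(s_\nu-s\kappa)+2\sigma\ell\dot s+\ell^2s\kappa.
\]
Now \eqref{R12} follows from $r\partial_r=\sigma\partial_\nu+\ell\partial_\tau$. Hopf's lemma for $w_\theta$ gives $0>\partial_\nu w_\theta=-s\ell$.
\end{proof}

Put $E=1-\sigma^2\cR_q>0$. Suppose that $\ell\ne0$ at a point of such an arc, and that $q-\varphi(r)$ is stationary along $\Gamma$ there for some $C^1$ function $\varphi$. Then $\dot q=\varphi'\ell/r$ and $\dot s=\cR_q\dot q+\cR_r\ell/r$, while $s_r=\cR_qq_r+\cR_r$. Eliminating $\kappa$ from \eqref{R12}, we find
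\begin{equation}\label{touch}
2r^2E\,(q-\varphi)_r=(4\ell^2-3r^2E)\,\varphi'+3r^2\sigma^2\cR_r.
\end{equation}

\subsection{Proof of Theorem \ref{thm3}: Behavior at the Sonic Circle}
Near $r=c_1$ we use, for small $d>0$, the coordinates
\begin{equation}\label{scale}
r=c_1-dX,\qquad \theta=\theta_1+\sqrt d\,Y,\qquad \tfrac12<X<2.
\end{equation}

\begin{lemma}\label{layer}
Let $\e>0$. Then \eqref{C1} holds, and $q\to q_1$ uniformly in $\cD$ as $r\to c_1$.
\end{lemma}

\begin{proof}
For $x<\e$ we have $F=L_{c_1}-f(c_1)$ and $\cR_r=0$. In the coordinates \eqref{scale}, the operators $dL_{c_1}$ and $d\cM$ are uniformly elliptic. Their coefficients depend only on $X$ and are smooth uniformly in $d$.

Let $Z=w-w^+$. By \eqref{bar}, $Z/d=O(d^{5/4})$. The function $L_{c_1}Z$ is bounded, and it vanishes in $\cD$ because $\cD\subset\{w^+>0\}$. Local $W^{2,\pp}$ estimates and interpolation give $\nabla_{X,Y}(Z/d)\to0$ on $X=1$. This proves \eqref{C1}.

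Let $\varrho$ be the distance to $\Gamma$ in the $(X,Y)$-plane. At points of $\cD$ where $X=1$ and $\varrho$ is bounded below, interior estimates give $q-q_1=TZ=O(d^{1/4})$. By \eqref{bar}, $|Y|\le C\sqrt d$ on $\Gamma\cap\Lambda$. It therefore remains to treat a small fixed disc about a point of $\Gamma\cap\Lambda$ with $X=1$. Being monotone, $\Gamma$ is there a graph over a diagonal with Lipschitz constant $1$. The function $w/d$ is bounded by \eqref{bar}, hence bounded in $C^{1,1}$ by (T2). Thus $w_\theta\le C\sqrt d\,\varrho$.

The functions
\[
V_1=w_\eta,\qquad V_2=U+\sigma_1w_\xi,\qquad U
\]
are annihilated by $\cM$ in $\cD$ and vanish on $\Gamma$. The expressions $V_i$ vanish identically for $w^+$, so interior estimates for $Z$ give $|V_i|\le Cd^{5/4}/\varrho$. Extended by zero, $|V_i|$ is a subsolution. Since $\varrho^{-1/2}$ is integrable, the local maximum principle with exponent $1/2$ improves the bound to $|V_i|\le Cd^{5/4}$.

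At points where $\varrho$ is comparable to $1$, we have $U=m_1(\sigma_1-\xi)+O(d^{5/4})\ge\sqrt d/C$. After multiplication by a positive function of $X$, the operator $d\cM$ is in divergence form. The boundary Harnack inequality in Lipschitz domains \cite{CFMS} therefore gives $|V_i|\le Cd^{3/4}U$ in a smaller disc. The identity
\[
U=V_2+\frac{\sigma_1}{\eta}(w_\theta-\xi V_1)
\]
now yields $U\le Cw_\theta$, and hence $|V_1|\le Cd^{5/4}\varrho$. By interior gradient estimates, $|\nabla w_\eta|\le Cd^{1/4}$ in the original variables.

In this disc, $w$ and $\nabla w$ tend to $0$ and $\xi\to\sigma_1$. Thus $s=w_{\xi\xi}+o(1)$ and $q=\xi^2w_{\xi\xi}+o(1)$. The equation $s-q/c_1^2=s_1(1-\sigma_1^2/c_1^2)$ gives $w_{\xi\xi}\to s_1$ and $q\to q_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}: Completion}
Let $\e>0$. By Lemmas \ref{fb} and \ref{layer}, $q$ is continuous in $\overline\cD$ and equals $q_1=b$ where $r=c_1$. Near a point of $\Gamma$ where $q>q_1$ or $q<b$, the equation is linear with $C^{1,1}$ coefficients. By (T3), Lemma \ref{rel} applies there.

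\smallskip
{\it Step 1: The upper bound.} Suppose that $\max q>q_1$. Where $q>q_1$, equation \eqref{comm} reads $\Delta q=c_1^{-2}(r^2q_r)_r$. Since $\cD$ is connected, the strong maximum principle shows that the maximum is attained only on $\Gamma$. At a maximum point $q_r>0$, by Hopf's lemma. If $\ell\ne0$, this contradicts \eqref{touch} with constant $\varphi$ and $\cR_r=0$. Hence the point is $P_2$, where $\sigma=r\le\sigma_1$. But there
\[
q(\sigma^{-2}-c_1^{-2})=s-q/c_1^2=f(c_1)=q_1(\sigma_1^{-2}-c_1^{-2}),
\]
so $q\le q_1$, a contradiction.

\smallskip
{\it Step 2: A supersolution.} In $\cD\cap\{q<b\}$, equation \eqref{comm} reads, in the weak sense,
\[
\cL(q-b)=-S,\qquad \cL v:=(Av_r+kv)_r+\frac{v_r}r+\frac{v_{\theta\theta}}{r^2},\qquad S:=(Ab')'+\frac{b'}r.
\]
The measure $S$ vanishes for $r<r_*$ and for $x<\e$, and it has a positive atom at $r_*$. On $(r_*,c_1-2\e)$ we have $C^{-1}\le b'\le C$, $|b''|\le C$, and $|A|+|A'|\le C\mu$, with $C$ independent of $\mu$ and $\e$. We now fix $\mu\le\mu_0$ so small that $S\ge0$ on this interval, that $2\mu<c_1-\sigma_1$, and that
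\begin{equation}\label{mu}
4A<c_0^2f_0/q_1\qquad\text{on }(r_*,c_1).
\end{equation}
In the remaining zone $\e<x<2\e$ we have $A\le C\e$, $|A'|+|b'|\le C$, and $|b''|\le C/\e$. Hence $|S|\le C$ there.

Let $g=1$ on $[0,r_*]$, let $g'=-3kg/(2A)$ on $(r_*,c_1)$, and put $H=1+2g$. Then $1\le H\le3$, $H'\le0$, and $AH'+kH=k(1-g)$, which is continuous at $r_*$. Hence $\cL H=0$ for $r<r_*$, and $\cL H$ has no atom. For $r>r_*$,
\[
\cL H=k'(1-g)+\Big(\frac2r-k\Big)g'\le k'(1-g)\le0.
\]
In the zone $\e<x<2\e$ we have $k'\le-1/(C\e)$. Also $1-g\ge1/C$ there, because $A\le1$ and $k\ge1/c_1$ on $(c_0,\sigma_1)$. Consequently, there is $C_1$ independent of $\e$ such that
\begin{equation}\label{super}
\cL(q-b+hH)\le0\quad\text{in }\cD\cap\{q<b\}\qquad\text{for all }h\ge C_1\e.
\end{equation}

\smallskip
{\it Step 3: The lower bound.} Let $h=\max_{\overline\cD}(b-q)/H$, and suppose that $h>C_1\e$. Put $\varphi=b-hH$, so that $\varphi'\ge0$. The function $q-\varphi\ge0$ has a zero, and $q<b$ at every zero. By \eqref{super} and the weak Harnack inequality, its zero set in $\cD$ is open. This set is therefore empty, since $q-\varphi>0$ near $r=c_1$. So a zero lies on $\Gamma$, and $(q-\varphi)_r<0$ there by Hopf's lemma.

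At this point $\cR_q=a$ and $s=\cR(0,r)+aq$. By \eqref{RH} and Lemma \ref{sep},
\[
E=\frac{\sigma^2\cR(0,r)}{q}\ge\frac{\sigma^2f_0}{q_1},\qquad r^2E=\ell^2+A\sigma^2.
\]
Thus $4\ell^2-3r^2E=r^2E-4A\sigma^2>0$ by \eqref{mu}. In particular $\ell\ne0$, and \eqref{touch} gives $(q-\varphi)_r\ge0$, a contradiction. Hence $q\ge b-3C_1\e$, and Theorem \ref{thm3} is proved. \qed

\section{Proof of Theorem \ref{thm1}: Existence and Structure of the Solution}

We keep $\mu$ fixed and let $\e\to0$. From now on $a$, $b$, and $\cR$ refer to $\e=0$.

\begin{lemma}\label{limit}
There is an even $w\in W^{2,\pp}_{\rm loc}(\Sigma)$, equal to $w^+$ for $r\ge c_1$, that satisfies \eqref{obs}, \eqref{bar}, and \eqref{C1}, with $b\le q\le q_1$ in $\cD$. It solves \eqref{main} a.e.\ in $\Sigma$.
\end{lemma}

\begin{proof}
By (T1), a subsequence of the solutions in Theorem \ref{thm3} converges weakly in $W^{2,\pp}_{\rm loc}(B)$, and locally in $C^2$ on the positivity set of the limit $w$. Hence $w$ satisfies \eqref{obs} and \eqref{bar}, and $b\le q\le q_1$ in $\cD$. In this range $\cR=R$, so \eqref{main} holds in $\cD$. Both sides of \eqref{main} vanish a.e.\ on $\{w=0\}$, and $w^+$ solves \eqref{main} for $r>c_1$.

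Let $Z=w-w^+$ in $B$. On each ray, $TZ$ is the second derivative of $Z/r^2$ with respect to $1/r$. Since $TZ$ is bounded and $Z=O(x^{9/4})$, we have $Z_r=O(x)$. So if we extend $w$ by $w^+$, then $\Delta w$ has no singular part on $r=c_1$. Thus $w\in W^{2,\pp}_{\rm loc}(\Sigma)$, and \eqref{C1} follows.
\end{proof}

Set $W=t^2w(\bx/t)$, $\rho=\rho_0+\Delta W$, and $\mm=-\nabla W_t$. By \eqref{main}, $p(\rho)=p(\rho_0)+W_{tt}$, so \eqref{nws} holds in the sense of distributions. Evenness gives the slip condition, and $W=W^+$ for $|\bx|\ge c_1t$ gives the initial condition. We have obtained a weak solution of Problem 2.

Lemmas \ref{sep} and \ref{fb} apply to $w$, and the flow is undisturbed outside $\Omega=\cD\cap\Lambda$. Since $b\le q\le q_1$, \eqref{A} gives
\begin{equation}\label{ell}
\mu\Big(1-\frac{r^2}{c_1^2}\Big)\le\cA:=1-r^2R'(q)\le1-\frac{r^2}{c_1^2}\qquad\text{in }\cD.
\end{equation}
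Also $0\le q_1-q\le Cx$, so $q$ is continuous in $\overline\cD$. By (T3) applied to \eqref{main}, $\Gamma$ is smooth, it is analytic if $p$ is, and $w$ is smooth in $(\cD\cup\Gamma)\setminus\{O\}$. By \eqref{RH}, $\rho>\rho_0$ on $\Gamma$, so the shock is compressive. By Lemma \ref{rel}, $r_s$ is strictly increasing on $[\theta_w,\theta_1]$. Equations \eqref{comm} and \eqref{R12} become
\begin{gather}
(\cA q_r)_r+\frac{q_r}r+\frac{q_{\theta\theta}}{r^2}=0\qquad\text{in }\cD\setminus\{O\},\label{qeq}\\
E\dot q=2\sigma\ell s\kappa,\qquad rEq_r=2\ell\dot q-\sigma r^2s\kappa\qquad\text{on }\Gamma,\label{curv}
\end{gather}
where $E=1-\sigma^2R'(q)$. On $\Gamma\cap\Lambda$ this gives the oblique derivative condition
\begin{equation}\label{obl}
2\ell rE\,q_r=(4\ell^2-r^2E)\,\dot q.
\end{equation}

\begin{lemma}\label{corner}
Assertion {\rm(iv)} of Theorem {\rm\ref{thm1}} holds.
\end{lemma}

\begin{proof}
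Near $O$, the function $w$ is $C^{2,\alpha}$ in $z$ and even in $z_2$. Thus $\nabla_zw(O)=(-a_0,0)$ for some $a_0$. The function $w_\theta=\lambda(z_1w_{z_2}-z_2w_{z_1})$ is a positive solution of the last equation of \eqref{diff} in an upper half-disc, and it vanishes at $z=0$. Hopf's lemma gives $\lambda a_0=\partial_{z_2}w_\theta(O)>0$. Since $r\partial_r=\lambda z\cdot\nabla_z$,
\[
q=2w(O)-a_0(1-\lambda)(2-\lambda)z_1+O(|z|^2),\qquad \nabla_zU=-a_0(2-\lambda)(1,0)+O(|z|).
\]
As $\mm=-\nabla U$, the claim follows with $K=a_0(2-\lambda)$.
\end{proof}

\begin{lemma}\label{convex}
The minimum of $q$ over $\overline\Omega$ is attained only at $P_2$. Moreover, $\dot q>0$ on $\Gamma\cap\Lambda$, and $\kappa>0$ on $\Gamma$.
\end{lemma}

\begin{proof}
We use Carleman's theorem \cite{Ve}: a locally Lipschitz complex function $g\not\equiv0$ on a planar domain, with $|g_{\bar\zeta}|\le C|g|$ locally, has only isolated zeros, each of finite order.

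1. In local isothermal coordinates $\zeta$ for \eqref{qeq}, the theorem applies to $g=q_\zeta$. By Lemma \ref{corner}, $q$ is not constant, so it is not constant on any open subset of $\cD$. By the strong maximum principle, $q$ has no local extremum in $\cD$. At a local extremum on $\Gamma\cap\Lambda$ we would have $\dot q=0$, hence $q_r=0$ by \eqref{obl}, contrary to Hopf's lemma. The points of $\Gso$ are maximum points and are not local minima. Hence $P_2$ is the only local minimum point in $\overline\Omega$, and every local maximum point lies on $\Gso$.

It follows that, for $h<q_1$, every component of $\overline\Omega\cap\{q<h\}$ contains $P_2$, and every component of $\overline\Omega\cap\{q>h\}$ contains $\Gso$. At $P_2$ we have $\ell=0$, and $q_r<0$ by Hopf's lemma. Thus $\kappa(P_2)>0$ by \eqref{curv}.

2. Suppose that $\dot q(P)\le0$ at some $P\in\Gamma\cap\Lambda$, and let $h=q(P)<q_1$. We claim that there are two short segments $\gamma_+$ and $\gamma_-$ from $P$ into $\Omega$ such that $\pm(q-h)>0$ on $\gamma_\pm\setminus\{P\}$, with $\gamma_+$ on the side of $\gamma_-$ facing $P_2$. This is clear if $\dot q(P)<0$.

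If $\dot q(P)=0$, then $\nabla q(P)=0$ by \eqref{obl}. Choose isothermal coordinates, smooth up to $\Gamma$, in which $\Gamma$ is the real axis. Condition \eqref{obl} reads $\operatorname{Re}(\beta q_\zeta)=0$ with a smooth function $\beta\ne0$. Extend $g=\beta q_\zeta$ by $g(\bar\zeta)=-\overline{g(\zeta)}$. Carleman's theorem shows that $q-h$ vanishes at $P$ to a finite order $n\ge2$. Its leading Taylor polynomial is harmonic in $\zeta$. This polynomial does not vanish on the real axis, since the oblique condition would then give it zero Cauchy data. It therefore has $n+1\ge3$ sectors of alternating sign in the half-plane, which proves the claim.

3. By Step 1, we can continue $\gamma_+$ to $\Gso$ within $\{q>h\}$, and $\gamma_-$ to $P_2$ within $\{q<h\}$. Remove a small half-disc about $P$ from $\overline\Omega$. In the remaining topological disc we have two disjoint paths whose endpoints alternate along the boundary. This is impossible. Hence $\dot q>0$, and $\kappa>0$ by \eqref{curv}.
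\end{proof}

\section{Proof of Theorem \ref{thm1}: Optimal Regularity near the Sonic Boundary}

It remains to prove (iii) and the assertions of (ii) at $P_1$. Let $\psi=q_1-q$, so that $0<\psi\le Cx$ in $\cD$. Equation \eqref{qeq} reads
\begin{equation}\label{psi}
\cA\psi_{xx}+\Big(2rR'(q)-\frac1r\Big)\psi_x+r^2R''(q)\psi_x^2+\frac{\psi_{\theta\theta}}{r^2}=0.
\end{equation}
In the coordinates \eqref{scale}, the bounded function $\Psi=\psi/d$ satisfies
\begin{equation}\label{Psi}
\Big(\frac{\cA}{d}\Psi_X\Big)_X-\frac{\Psi_X}r+\frac{\Psi_{YY}}{r^2}=0.
\end{equation}
By \eqref{ell}, this equation is uniformly elliptic. The coefficient $\cA/d$ is a smooth function of $(X,\Psi)$, uniformly in $d$. The De Giorgi and Schauder estimates therefore bound all derivatives of $\Psi$ locally away from $\Gamma$.

\begin{lemma}\label{grad}
For small $x$ we have $|q_r|\le C$ and $|q_\theta|\le C\sqrt x$ in $\cD$, and $|\nabla q|+\kappa\le C\sqrt x$ on $\Gamma$.
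\end{lemma}

\begin{proof}
By symmetry we may work in $\overline\Lambda$. On $\Gamma$ we have $\sigma^2=q/R(q)$ and $\ell^2=r^2-\sigma^2$. Hence $\sigma\to\sigma_1$ at $P_1$, and both $\ell^2$ and $r^2E$ tend to $c_1^2-\sigma_1^2>0$. Substitute $\dot q=\ell q_r/r+\sigma q_\theta/r^2$ into \eqref{obl}. The resulting coefficient $\ell(3r^2E-4\ell^2)/r$ of $q_r$ is nonzero at $P_1$. Thus, near $P_1$,
\begin{equation}\label{tang}
q_r=\beta(q,r)\,q_\theta,\qquad\text{that is,}\qquad \Psi_X+\sqrt d\,\beta\,\Psi_Y=0\qquad\text{on }\Gamma,
\end{equation}
with $\beta$ smooth near $(q_1,c_1)$. In the $(X,Y)$-plane, $\Gamma$ is a graph over the $X$-axis with slope $O(\sqrt d)$.

We claim that $\nabla\Psi$ is bounded on $X=1$, uniformly in $d$. Otherwise, maximize $\min\{X-\frac12,2-X\}|\nabla\Psi|$ for a sequence $d\to0$, and dilate about the maximum points by the value of $|\nabla\Psi|$ there. We obtain uniformly bounded functions $\Phi$ with $|\nabla\Phi(0)|=1$. They satisfy $|\nabla\Phi|\le2$ on the parts of the dilated domains in discs whose radii tend to infinity. By \eqref{Psi}, $(\cA/d)\Phi_{XX}+r^{-2}\Phi_{YY}=O(1)$, so
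\[
|D^2\Phi|^2\le-C\det D^2\Phi+C.
\]
Hence $u=\Phi_X+\sqrt d\,\beta\Phi_Y$ and $v=\Phi_Y$ satisfy
\[
|\nabla u|^2+|\nabla v|^2\le C(v_Xu_Y-v_Yu_X)+C,
\]
and $u=0$ on the boundary by \eqref{tang}.

Flatten the boundary by a shear, and reflect $u$ oddly and $v$ evenly. The last inequality persists, with another constant. The H\"older estimate for bounded $(K,K')$-quasiconformal maps \cite[Section 12.1]{GT}, which holds for maps in $W^{1,2}$, shows that the gradients $\nabla\Phi$ are locally equicontinuous up to the boundary.

A subsequence thus converges in $C^1$ to a bounded function $\Phi$ on the plane or on a half-plane $\{Y\ge Y_0\}$, with $|\nabla\Phi(0)|=1$. It solves a uniformly elliptic equation $(a_\infty\Phi_X)_X+c_1^{-2}\Phi_{YY}=0$. In the second case it is constant on the boundary; we subtract this constant and reflect oddly. The Liouville theorem for equations in divergence form makes $\Phi$ constant, a contradiction.

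The claim gives the bounds in $\cD$. The bounds on $\Gamma$ follow from \eqref{tang} and \eqref{curv}.
\end{proof}

\begin{lemma}\label{sonic}
For every $\alpha\in(0,1)$, the function $\psi$ is $C^{1,\alpha}$ up to $\Gso\setminus\{P_1\}$. On this arc, $\psi_x=j:=\big(c_1^3|R''(q_1)|\big)^{-1}$.
\end{lemma}

\begin{proof}
Let $\theta_0$ range over a compact subset of $(\theta_1,\pi]$. Fix $N$ large and then $x_0$ small, and consider the rectangle $0<x<x_0$, $|\theta-\theta_0|<\pi/(2N)$. For small $e>0$, the function $v=e\,x\cos N(\theta-\theta_0)$ is at most $\psi$ on its boundary. At a negative interior minimum of $\psi-v$, equation \eqref{psi} would give
\[
0\ge e\cos N(\theta-\theta_0)\,\big(2rR'(q)-1/r-Ce-N^2x/r^2\big)>0.
\]
Hence $x/C\le\psi\le Cx$ near any compact part of the arc.

Consequently, every limit of the functions $d^{-1}\psi(dX,\theta_0+\sqrt dY)$ as $d\to0$, with $\theta_0$ allowed to vary, is a smooth function $\Psi$ on $\{X>0\}$ satisfying
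\[
\Big(2X-\frac\Psi j\Big)\Psi_{XX}+\Psi_X\Big(1-\frac{\Psi_X}j\Big)+\frac{\Psi_{YY}}{c_1}=0,\qquad \frac XC\le\Psi\le(2-\mu)jX.
\]
The class of all functions with these properties is compact in $C^2_{\rm loc}$. It is invariant under translations in $Y$ and under $\Psi\mapsto l^{-1}\Psi(lX,\sqrt lY)$. So the supremum $J$ of $\Psi/X$ over the class is attained by some member at some point. There $\Psi_X=J$ and $\Psi_{XX},\Psi_{YY}\le0$, whence $J\le j$. In the same way the infimum is at least $j$. Thus $\Psi=jX$, which shows that $\psi/x\to j$ and $\psi_x\to j$ locally uniformly along the arc.

By \eqref{psi}, the function $V=\psi-jx$ now satisfies
\[
\frac{(1+o(1))\,x}{c_1}V_{xx}-\frac{1+o(1)}{c_1}V_x+\frac{V_{\theta\theta}}{r^2}=O(x).
\]
For small $e>0$, this operator maps $\Phi=(x+e(\theta-\theta_0)^2)^{1+\alpha}$ to a function that is at most $-x^\alpha/C$ in a small rectangle about $(0,\theta_0)$. The maximum principle gives $|V|\le C\Phi$, and hence $|V|\le Cx^{1+\alpha}$. Scaled Schauder estimates give $|\nabla V|\le Cx^\alpha$ and $|D^2V|\le Cx^{\alpha-1}$. These bounds imply $V\in C^{1,\alpha}$ up to $x=0$.
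\end{proof}

\begin{proof}[\bf Completion of the Proof of Theorem \ref{thm1}]
Along $\Gsh$ we have $\sigma\to\sigma_1$ and $\ell>0$, so $\nnu\to(1,0)$ at $P_1$. By Lemma \ref{grad}, $\kappa\le C\sqrt x$, and so $r_s\in C^2([\theta_w,\theta_1])$. The same lemma gives the Lipschitz bound in (iii). By Lemma \ref{sonic},
\[
\partial_rc^2(\rho)=c_1^4|R''(q_1)|\,j=c_1\qquad\text{on }\Gso\setminus\{P_1\},
\]
whereas $\rho$ is constant on the other side of the arc. Finally, $q_r=j>0$ on this arc, while $q_r\to0$ at $P_1$ along $\Gsh$. Hence $\nabla\rho$ has no limit at $P_1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}: Minimality and Uniqueness}

We now write $\bar w$ for the solution constructed above, and we keep the notation $\cD$ and $\Gamma$ for its subsonic region and shock in $\Sigma$. Call an even continuous function $W=t^2w(\bx/t)$ a \emph{supersolution} if $W_{tt}$ and $\Delta W$ are bounded, $W$ has the same Cauchy data as $W^+$ at $t=0$, and
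\begin{equation}\label{sup}
p(\rho_0)+W_{tt}\ge p(\hat\rho)+p'(\hat\rho)\,(\rho_0+\Delta W-\hat\rho)\qquad\text{a.e., for all }\hat\rho>0.
\end{equation}
By convexity, the potential of every self-similar weak solution is a supersolution.

\begin{lemma}\label{least}
Every supersolution satisfies $w\ge\bar w$ in $\Sigma$. Moreover, either $w>\bar w$ throughout $\cD$, or $w\equiv\bar w$ in $\Sigma$.
\end{lemma}

\begin{proof}
1. Fix $c>0$. In $\{|\bx|>ct\}$ put $\tau=\arcsin(ct/|\bx|)\in[0,\pi/2)$, and write a function $Z$ that is homogeneous of degree two as $Z=(|\bx|^2-c^2t^2)\,y(\tau,\theta)$. A direct computation gives
\begin{equation}\label{wave}
y_{\tau\tau}-y_{\theta\theta}=g:=\frac{6y+c^{-2}Z_{tt}-\Delta Z}{\cos^2\tau}.
\end{equation}
For the functions considered below, $g$ is bounded on every strip $\tau\le\tau_0<\pi/2$. Hence d'Alembert's formula holds: $y(P)$ is the sum of the contribution of the Cauchy data and $\frac12\iint_{\triangle(P)}g$, where $\triangle(P)$ is the backward characteristic triangle of $P$.

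2. Take $c=c_0$ and $Z=W$. Both Cauchy data of $y$ are nonnegative, and $g\ge6y/\cos^2\tau$ by \eqref{sup} with $\hat\rho=\rho_0$. So $n(\tau)=\sup_\theta\max\{-y(\tau,\theta),0\}$ satisfies $n(\tau)\le C\int_0^\tau n$ on every strip, and $n=0$ by Gronwall's inequality. Thus
\begin{equation}\label{pos}
w\ge0\qquad\text{for }r>c_0.
\end{equation}
The formula now gives $y(P)\ge3\iint_{\triangle(P)}y$. In particular, if $w$ vanishes at a point with $r>c_0$, then it vanishes on the whole ray beyond that point.

3. Take $c=c_1$ and $Z=W-W^+$. Now the Cauchy data vanish. State (1) occupies the region
\[
\mathcal S=\{\vartheta(\tau)<\theta<2\pi-\vartheta(\tau)\},\qquad \cos\vartheta(\tau)=\frac{\sigma_1}{c_1}\sin\tau.
\]
Here $\theta_1<\vartheta\le\pi/2$, and $|\vartheta'|<1$ because $\sigma_1<c_1$. Outside $\mathcal S$ we have $y\ge0$ by \eqref{pos}. In $\mathcal S$ we have $g\ge6y/\cos^2\tau$, by \eqref{sup} with $\hat\rho=\rho_1$.

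Let $P\in\mathcal S$, with $\theta\le\pi$ by symmetry. Since $\tau<\pi/2$, the right side of $\triangle(P)$ stays in $\mathcal S$. If the left side does too, then $\triangle(P)\subset\mathcal S$. Otherwise the left side meets the curve $\theta=\vartheta(\tau)$ at a point $Q$. Then $\triangle(P)\setminus\triangle(Q)\subset\mathcal S$, because $|\vartheta'|<1$. Subtracting the formulas for $y(P)$ and $y(Q)$ gives
\begin{equation}\label{par}
y(P)\ge y(Q)+3\iint_{\triangle(P)\setminus\triangle(Q)}\frac{y}{\cos^2\tau},\qquad y(Q)\ge0.
\end{equation}
In the first case the same holds with the terms involving $Q$ omitted. Gronwall's inequality again gives $y\ge0$. Thus $w\ge w^+=\bar w$ for $r\ge c_1$.

4. Let $Z=w-\bar w$. Since $r_s>c_0$, Steps 2 and 3 give $Z\ge0$ outside $\cD$. In $\cD$, inequality \eqref{sup} with $\hat\rho=\bar\rho(\bxi)$ reads
\begin{equation}\label{lin}
\Delta Z-c^{-2}(\bar\rho)\,TZ\le0.
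\end{equation}
By \eqref{ell}, this operator is locally uniformly elliptic in $\cD\cup\Gamma$. The strong maximum principle shows that either $Z>0$ in $\cD$ or $Z\equiv0$ in $\cD$.

5. Suppose that $Z\equiv0$ in $\cD$. Then $w=0$ on $\Gamma$, so $w=0=\bar w$ on the rays beyond $\Gamma$ by Step 2.

Now fix $\theta_0\in(\theta_1,\pi]$, and let $y$ be the function of Step 3. Since $w-w^+$ is $C^1$ and vanishes on this ray for $r\le c_1$, we have $y(\tau,\theta_0)\to0$ as $\tau\to\pi/2$. Letting $P\to(\pi/2,\theta_0)$ in \eqref{par} shows that $y(\tau,\theta_0)=0$ for $\tau$ near $\pi/2$. By \eqref{par}, a zero of $y$ in $\mathcal S$ always propagates to slightly smaller $\tau$. Hence $y(\cdot,\theta_0)$ vanishes until we reach either $\tau=0$ or the incident shock. On the incident shock $w=w^+=0$, and Step 2 applies to the rest of the ray. Thus $w\equiv\bar w$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}(ii)]
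Lemma \ref{least} gives $Z=w-\bar w\ge0$, and $p_O-\bar p_O=2Z(O)$. The solution $(\bar\rho,\bar\mm)$ satisfies (a)--(c). By \eqref{rec}, it remains to show that each of these conditions implies $Z\equiv0$.

Under (a), $Z(O)=0$, and Lemma \ref{least} applies because $O\in\cD$.

Under (b), formula \eqref{pot} gives $w=0$ for $\theta\in I$ and $r>r_s(\theta)$. Hence $Z=|\nabla Z|=0$ on an arc of $\Gamma$. By Hopf's lemma for \eqref{lin}, $Z$ cannot be positive in $\cD$, so $Z\equiv0$.

Under (c), formula \eqref{pot} shows that, a.e.\ in $\Lambda\cap\{r>\tilde r(\theta)\}$, we have $w=w^+$ if $\theta>0$ and $w=0$ if $\theta<0$. Since $c(\rho)$ is bounded, so is $\tilde r$, and $Z$ has compact support. If $Z>0$ at such a point, then $w=w^+>0$ and $r<c_1$, so $c(\rho)=c_1>r$ there. Therefore $c(\rho)\ge r$ a.e.\ on $\{Z>0\}$. The convexity of $p$, now used at $\rho$, gives
\begin{equation}\label{sub}
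c^2(\rho)\,\Delta Z-TZ\ge0\qquad\text{a.e.}
\end{equation}

Suppose that $\max Z>0$, and work on a disc in the $z$-plane that contains the support of $Z$. For small $e>0$, consider the points at which $Z$ is touched from above by an affine function with slope less than $e$. The map $\nabla_zZ$ takes this set onto a disc. Since this map is in $W^{1,\pp}$ with $\pp>2$, it takes null sets to null sets, so the set has positive measure. At almost all of its points, $D_z^2Z\le0$, $Z\ge\max Z-Ce>0$, and $c(\rho)\ge r$. There the second-order part of \eqref{sub} in the chart $z$ is nonpositive. Hence the left side of \eqref{sub} is at most $Ce-2\max Z$, which is negative for small $e$. This contradiction gives $Z\equiv0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}(i)]
Let $W$ be the potential of $(\rho,\mm)$, and put
\[
W_L(t,\bx)=\frac1{\log L}\int_1^L\frac{W(lt,l\bx)}{l^2}\,\frac{dl}l.
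\]
Each function $l^{-2}W(lt,l\bx)$ is the potential of a weak solution with the same bounds. Hence the functions $W_L$ are locally bounded and equicontinuous, and $\partial_t^2W_L$ and $\Delta W_L$ are uniformly bounded. Every limit as $L\to\infty$ is homogeneous of degree two and has the same Cauchy data. It satisfies \eqref{sup}, since these inequalities are affine in $W$. By Lemma \ref{least}, $\liminf W_L(1,O)\ge\bar w(O)$. On the other hand,
\begin{align*}
W_L(1,O)&=\frac1{\log L}\int_0^1(1-t)\int_1^L\big(p_O(lt)-p(\rho_0)\big)\frac{dl}l\,dt\\
&=\frac1{2\log L}\int_1^L\big(p_O(t)-p(\rho_0)\big)\frac{dt}t+O\Big(\frac1{\log L}\Big).
\end{align*}
This proves the inequality.

If the means tend to $\bar p_O$ along a sequence, then Lemma \ref{least} gives $W_L\to\overline W$ along it. Thus the means of $\rho(lt,l\bx)$ and $p(\rho(lt,l\bx))$ with respect to $dl/l$ converge weakly-$*$ to $\bar\rho(\bx/t)$ and $p(\bar\rho(\bx/t))$. Since $\rho$ is bounded and $\rho_0\le\bar\rho\le\rho_1$,
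\[
|\rho-\bar\rho|^2\le C\big(p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)\big).
\]
The mean of the right side tends weakly-$*$ to zero. Integrating over $1<t<2$ and $|\bx|<Nt$, and taking $lt$ as the new variable, we obtain the stated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCF} M. Bae, G.-Q. Chen, and M. Feldman, Regularity of solutions to regular shock reflection for potential flow, \emph{Invent. Math.} 175 (2009), 505--543.

\bibitem{Ba} C. Baiocchi, Su un problema di frontiera libera connesso a questioni di idraulica, \emph{Ann. Mat. Pura Appl.} 92 (1972), 107--127.

\bibitem{BS} H. Brezis and G. Stampacchia, The hodograph method in fluid-dynamics in the light of variational inequalities, \emph{Arch. Ration. Mech. Anal.} 61 (1976), 1--18.

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, \emph{Indiana Univ. Math. J.} 30 (1981), 621--640.

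\bibitem{CKK} S. \v{C}ani\'c, B. L. Keyfitz, and E. H. Kim, Free boundary problems for nonlinear wave systems: Mach stems for interacting shocks, \emph{SIAM J. Math. Anal.} 37 (2006), 1947--1977.

\bibitem{CDX} G.-Q. Chen, X. Deng, and W. Xiang, Shock diffraction by convex cornered wedges for the nonlinear wave system, \emph{Arch. Ration. Mech. Anal.} 211 (2014), 61--112; arXiv:1202.0856.

\bibitem{CF} G.-Q. Chen and M. Feldman, Global solutions of shock reflection by large-angle wedges for potential flow, \emph{Ann. of Math.} 171 (2010), 1067--1182.

\bibitem{CFHX} G.-Q. Chen, M. Feldman, J. Hu, and W. Xiang, Loss of regularity of solutions of the Lighthill problem for shock diffraction for potential flow, arXiv:1705.06837.

\bibitem{CFX1} G.-Q. Chen, M. Feldman, and W. Xiang, Convexity of self-similar transonic shocks and free boundaries for the Euler equations for potential flow, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 47--124.

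\bibitem{CFX2} G.-Q. Chen, M. Feldman, and W. Xiang, Uniqueness and stability for the shock reflection-diffraction problem for potential flow, Report OxPDE 19.01, University of Oxford, 2019.

\bibitem{ChK} Y.-S. Choi and E. H. Kim, A variational inequality formulation for transonic compressible steady potential flows: Radially symmetric transonic shock, arXiv:1709.09958.

\bibitem{DKL} H. Dong, N. V. Krylov, and X. Li, On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains, \emph{St. Petersburg Math. J.} 24 (2013), 39--69.

\bibitem{EL} V. Elling and T.-P. Liu, The ellipticity principle for self-similar potential flows, \emph{J. Hyperbolic Differ. Equ.} 2 (2005), 909--917.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{IM} E. Indrei and A. Minne, Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1259--1277; arXiv:1403.4300.

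\bibitem{Kim} E. H. Kim, A global subsonic solution to an interacting transonic shock for the self-similar nonlinear wave equation, \emph{J. Differential Equations} 248 (2010), 2906--2930.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 4 (1977), 373--391.

\bibitem{Li} M. J. Lighthill, The diffraction of blast. I, \emph{Proc. Roy. Soc. London Ser. A} 198 (1949), 454--470.

\bibitem{Sa} M. V. Safonov, On the classical solution of nonlinear elliptic equations of second order, \emph{Math. USSR-Izv.} 33 (1989), 597--612.

\bibitem{Ve} I. N. Vekua, \emph{Generalized Analytic Functions}, Pergamon Press, Oxford, 1962.

\end{thebibliography}
\end{document}
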